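\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[A short proof of Bloom's bound for Roth's theorem]{A short proof of Bloom's bound for Roth's theorem on arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof that a subset of $\{1,\ldots,N\}$ without non-trivial three-term arithmetic progressions has size $O(N(\log\log N)^2/\log N)$. This contains Bloom's theorem, in which the exponent of $\log\log N$ is $4$. The proof needs only Parseval's identity, convexity and the pigeonhole principle. It applies to every translation-invariant equation in three variables, over the integers and over $\bbf_q[t]$.
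\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the following form of Roth's theorem.

\begin{theorem}\label{first}
For $N\geq 3$, every set $A\subset\{1,\ldots,N\}$ free of non-trivial three-term arithmetic progressions satisfies
\[\abs{A}\ll \frac{(\log\log N)^2}{\log N}N.\]
\end{theorem}

The main theorem of Bloom \cite{Bl} is this estimate with exponent $4$ in place of $2$. The table lists the principal upper bounds for the density $\abs{A}/N$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Roth \cite{Ro} & $1/\log\log N$\\ \hline
Heath-Brown \cite{He}, Szemer\'edi \cite{Sz} & $1/(\log N)^c$\\ \hline
Bourgain \cite{Bo99} & $1/(\log N)^{1/2-o(1)}$\\ \hline
Bourgain \cite{Bo08} & $1/(\log N)^{2/3-o(1)}$\\ \hline
Sanders \cite{Sa12} & $1/(\log N)^{3/4-o(1)}$\\ \hline
Sanders \cite{Sa11} & $(\log\log N)^6/\log N$\\ \hline
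Bloom \cite{Bl} & $(\log\log N)^4/\log N$\\ \hline
Schoen \cite{Sc} & $(\log\log N)^{3+o(1)}/\log N$\\ \hline
Bloom and Sisask \cite{BS20} & $1/(\log N)^{1+c}$\\ \hline
Kelley and Meka \cite{KM} & $\exp(-c(\log N)^{1/12})$\\ \hline
Bloom and Sisask \cite{BS23b} & $\exp(-c(\log N)^{1/9})$\\ \hline
Raghavan \cite{Ra} & $\exp(-(\log N)^{1/6-o(1)})$\\ \hline
\end{tabular}
\end{center}

Much stronger bounds than Theorem~\ref{first} are therefore known, and our contribution is the proof. The argument of \cite{Bl} uses higher additive energies and random sampling to prove a structure theorem for large spectra, relative to a Bohr set. Lee \cite{Le} found a shorter proof of the global form of that structure theorem, but did not treat the localisation or the iteration. The simplest route to Bloom's bound that we know in the literature is the Kelley--Meka argument, as presented in \cite{BS23a}. It combines H\"older lifting, unbalancing, dependent random choice, almost-periodicity and Chang's lemma, all relative to regular Bohr sets. The argument of \cite{BS19} needs only some of these tools, but it gives exponent $7$.

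We use none of these tools. Our one Fourier-analytic step is Roth's original observation that a single large Fourier coefficient gives a small density increment. General coefficients cost nothing extra, so we consider the equation
\begin{equation}\label{main}
c_1x_1+c_2x_2+c_3x_3=0,\qquad\text{where } c_1+c_2+c_3=0\text{ and }c_1c_2c_3\neq0,
\end{equation}
and call a set \emph{solution-free} if all solutions in it have $x_1=x_2=x_3$. Theorem~\ref{first} is the case $\mathbf{c}=(1,1,-2)$ of the next result.

\begin{theorem}\label{thmint}
Suppose that \eqref{main} has integer coefficients and $N\geq3$. Every solution-free $A\subset\{1,\ldots,N\}$ satisfies
\[\abs{A}\ll_{\mathbf{c}} \frac{(\log\log N)^2}{\log N}N.\]
\end{theorem}

As an illustration we also recover the polynomial analogue from \cite{Bl}, with $\log n$ in place of $(\log n)^2$. In this setting the polynomial method does far better; see \cite{Bi}. We do not revisit the theorems of \cite{Bl} on spectra and on sumsets.

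\begin{theorem}\label{thmpoly}
Suppose that \eqref{main} has coefficients in $\bbf_q[t]$ and $n\geq2$. Every solution-free set $A$ of polynomials of degree less than $n$ satisfies
\[\abs{A}\ll_{q,\mathbf{c}}\frac{\log n}{n}q^n.\]
\end{theorem}

The idea is as follows. For a set of density $\alpha$, one character raises the density by about $\alpha^2$, so about $1/\alpha$ characters are needed to gain a constant factor. When this is done on Bohr sets, as in \cite{Bo99} and \cite{Sa08}, the whole Bohr set is narrowed after each new character. This repeated narrowing is why the method stops near $(\log N)^{-1/2}$.

We instead give each of the three variables its own probability measure, and hold two of the measures fixed. For each new character $\gamma$ we multiply the third by a factor $2+\operatorname{Re}(\zeta\gamma)$, with $\abs{\zeta}=1$. This only adds $1$ to the Lipschitz constant of its logarithm, and no narrowing is required. A positivity argument shows that we can keep going until one of the three variables has gained a constant factor in density. We therefore change scale only $O(\log(2/\alpha))$ times in all.

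Several ingredients are borrowed. Working at two scales, about a common centre found by averaging, is due to Bourgain \cite{Bo99}. Exponentially decaying substitutes for Bohr sets appear in Green \cite{Gr}. The positivity argument in Lemma~\ref{pos} is a weighted form of one of Bloom and Sisask \cite{BS19}, and its hypothesis is a version of the spreadness condition of \cite{KM}. Riesz products were used to obtain density increments in \cite{Bo08} and \cite{Sa12}. The closest work in spirit is that of Lee \cite{Le}, who uses multiplicative updates to approximate a measure by Riesz products, and from this deduces Bloom's structure theorem. What we believe to be new is running Roth's iteration on the measure of one variable alone, which makes a structure theorem unnecessary.

\section{Notation and definitions}
Throughout, $G$ is a finite abelian group of order $N\geq2$, its group of characters is $\widehat{G}$, and
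\[R=300\log N.\]
For real functions on $G$ we write $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\norm{f}_2^2=\langle f,f\rangle$, and we put
\[f\ast g(x)=\sum_yf(y)g(x-y),\qquad \widehat{f}(\gamma)=\sum_xf(x)\gamma(x).\]
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{parseval}
\abs{\langle f_1\ast f_2,g\rangle}\leq \norm{f_1}_2\norm{f_2}_2\max_\gamma\abs{\widehat{g}(\gamma)}.
\end{equation}
A \emph{measure} is always a function $w:G\to(0,\infty)$ with sum $1$, and $w(A)=\sum_{x\in A}w(x)$. Inequalities between functions are pointwise.

For $\Gamma\subset\widehat{G}$ let $\norm{y}_\Gamma=\max_{\gamma\in\Gamma}\abs{1-\gamma(y)}$, taken to be $0$ if $\Gamma$ is empty. This is an even, subadditive function of $y$. A function $u:G\to(0,\infty)$ is \emph{$(\Gamma,M)$-smooth} if
\[u(x+y)\leq e^{M\norm{y}_\Gamma}u(x)\qquad\text{for all }x,y\in G.\]
Smoothness is preserved by normalising, translating or reflecting $u$, and by enlarging $\Gamma$ or $M$. The product of a $(\Gamma,M)$-smooth function and a $(\Gamma',M')$-smooth function is $(\Gamma\cup\Gamma',M+M')$-smooth. If $u$ is $(\Gamma,M)$-smooth and $m\in\bbz$, then $y\mapsto u(my)$ is both $(\Gamma,\abs{m}M)$-smooth and $(\{\gamma^m:\gamma\in\Gamma\},M)$-smooth.

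We need two examples. The first is the even, $(\Gamma,M)$-smooth measure
\[\mu_{\Gamma,M}(y)=Z^{-1}e^{-M\norm{y}_\Gamma},\qquad\text{where } Z=\sum_ye^{-M\norm{y}_\Gamma}\geq1.\]
The second is a \emph{Riesz factor} $r=2+\operatorname{Re}(\zeta\gamma)$, where $\gamma\in\widehat{G}$ and $\abs{\zeta}=1$. It satisfies $1\leq r\leq3$ and $\abs{r(x+y)-r(x)}\leq\abs{1-\gamma(y)}$, so it is $(\{\gamma\},1)$-smooth.

\section{Smooth measures}
We need two facts about $\mu_{\Gamma,M}$. The first says that no point carries much of its mass.

\begin{lemma}\label{size}
If $M\geq1$ then $\mu_{\Gamma,M}\leq e(8M)^{\abs{\Gamma}}/N$.
\end{lemma}
\begin{proof}
Divide the unit circle into at most $8M$ arcs of length at most $1/M$. By the pigeonhole principle there is a set $S$ of at least $N(8M)^{-\abs{\Gamma}}$ points on which each $\gamma\in\Gamma$ stays within one arc. Every $y\in S-S$ has $\norm{y}_\Gamma\leq1/M$, so $Z\geq\abs{S}/e$.
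\end{proof}

The second says that a smooth function is almost unchanged by averaging at a scale $R$ times finer, even if the averaging measure has been heavily reweighted.

\begin{lemma}\label{avg}
If $u$ is $(\Gamma,M)$-smooth and $w$ is a measure with $w\leq N\mu_{\Gamma,RM}$, then
\[0.99u\leq u\ast w\leq1.01u.\]
\end{lemma}
\begin{proof}
Let $E=\sum_yw(y)e^{M\norm{y}_\Gamma}$. By Jensen's inequality,
\[E^R\leq\sum_yw(y)e^{RM\norm{y}_\Gamma}\leq N^2,\]
so $E\leq e^{1/150}<1.01$. Smoothness gives $u\ast w\leq Eu$. It also gives $u\ast w\geq u\sum_yw(y)e^{-M\norm{y}_\Gamma}$, which is at least $u/E$ by Jensen's inequality again.
\end{proof}

\section{The density increment}
We begin with Roth's step. If a convolution lies below its $w$-average everywhere on a set, then one Riesz factor increases the measure of that set.

\begin{lemma}\label{step}
Let $\beta,\eta>0$ and $F=f_1\ast f_2$, where $\norm{f_1}_2\norm{f_2}_2\leq\beta$. Let $w$ be a measure and let $C\subset G$ satisfy
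\[F(z)\leq\langle F,w\rangle-\eta\beta\qquad\text{for all }z\in C.\]
Then there is a Riesz factor $r$ such that the measure $w^+=rw/\langle r,w\rangle$ satisfies $w^+(C)\geq(1+\eta/3)w(C)$.
\end{lemma}
\begin{proof}
Put $\delta=w(C)$ and $g=(1_C-\delta)w$. Then $g$ has sum $0$, and
\[\langle F,g\rangle=\sum_{z\in C}w(z)\brac{F(z)-\langle F,w\rangle}\leq-\eta\beta\delta.\]
By \eqref{parseval}, some $\gamma$ has $\abs{\widehat{g}(\gamma)}\geq\eta\delta$. Choose $\abs{\zeta}=1$ with $\zeta\widehat{g}(\gamma)=\abs{\widehat{g}(\gamma)}$, and let $r=2+\operatorname{Re}(\zeta\gamma)$. Then
\[w^+(C)-\delta=\frac{\langle r,g\rangle}{\langle r,w\rangle}=\frac{\abs{\widehat{g}(\gamma)}}{\langle r,w\rangle}\geq\frac{\eta\delta}{3}.\qedhere\]
\end{proof}

To repeat this step we need $\langle F,w\rangle$ to remain large as $w$ changes. The next lemma shows that it does, unless we already have a density increment. For the rest of this section fix $\Gamma\subset\widehat{G}$ and $M\geq1$, and write
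\[\mu=\mu_{\Gamma,M},\qquad\nu=\mu_{\Gamma,RM}.\]

\begin{lemma}\label{pos}
Let $\beta>0$ and $\Gamma'\supset\Gamma$. Suppose that $A_1,A_2\subset G$ satisfy $\mu(A_i)\geq3\beta/4$, and that $v(A_i)\leq\beta$ for every $(\Gamma',3R^2M)$-smooth measure $v$. Put $f_i=1_{A_i}\sqrt{\mu}$. Then every $(\Gamma',2RM)$-smooth measure $w$ with $w\leq N\nu/2$ satisfies
\[\langle f_1\ast f_2,w\rangle\geq2\beta^2/5.\]
\end{lemma}
\begin{proof}
Let $h=\sqrt{\mu}$, which is even and $(\Gamma,M)$-smooth. Let $\sigma=\mu_{\Gamma',2R^2M}$ and $w'=w\ast\sigma\ast\sigma$. For each $x$ the function $y\mapsto h(y)\sigma(x-y)$ is $(\Gamma',3R^2M)$-smooth. Taking $v$ to be its normalisation, we find that
\[(\beta h-f_i)\ast\sigma(x)=\sum_y\brac{\beta-1_{A_i}(y)}h(y)\sigma(x-y)\geq0\qquad(i=1,2).\]
Convolve these two non-negative functions and take the inner product with $w$. Since $\sigma$ is even, the result is
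\begin{equation}\label{positivity}
\langle(\beta h-f_1)\ast(\beta h-f_2),w'\rangle\geq0.
\end{equation}

Lemma~\ref{avg} gives $w\ast\sigma\leq1.01w$, and hence $w'\leq1.1w\leq N\nu$. The same lemma then gives $h\ast w'\geq0.99h$, so that
\[\langle h\ast f_i,w'\rangle=\langle f_i,h\ast w'\rangle\geq0.99\mu(A_i)\geq0.74\beta.\]
Also $h\ast h\leq\norm{h}_2^2=1$. Expanding \eqref{positivity}, we obtain
\[1.1\langle f_1\ast f_2,w\rangle\geq\langle f_1\ast f_2,w'\rangle\geq1.48\beta^2-\beta^2=0.48\beta^2.\qedhere\]
\end{proof}

Alternating the two lemmas gives a constant-factor increment with $O(1/\alpha)$ new characters.

\begin{theorem}\label{inc}
Let $0<\alpha\leq1$ and $N\geq e^{8/\alpha}(8M)^{\abs{\Gamma}}$. Suppose that $A_1,A_2,A_3\subset G$ satisfy
\[\mu(A_1)+\mu(A_2)+\nu(A_3)\geq2.9\alpha,\]
and that each element of $A_3$ equals $a_1+a_2$ for at most one pair $(a_1,a_2)\in A_1\times A_2$. Then there are a set $\Gamma'\supset\Gamma$ with $\abs{\Gamma'}\leq\abs{\Gamma}+6/\alpha$, a $(\Gamma',3R^2M)$-smooth measure $v$, and an index $i$ such that $v(A_i)>1.05\alpha$.
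\end{theorem}
\begin{proof}
Suppose not, and put $\beta=1.05\alpha$. Each of $\mu(A_1)$, $\mu(A_2)$ and $\nu(A_3)$ is then at most $\beta$, and so each is at least $2.9\alpha-2\beta\geq3\beta/4$.

Let $f_i=1_{A_i}\sqrt{\mu}$ for $i=1,2$, so that $\norm{f_1}_2\norm{f_2}_2\leq\beta$, and let $F=f_1\ast f_2$. For $z\in A_3$ the sum defining $F(z)$ has at most one non-zero term. By Lemma~\ref{size} and the inequality $e^{8/\alpha}\geq32/\alpha^2$,
\begin{equation}\label{small}
F(z)\leq\max_y\mu(y)\leq e^{1-8/\alpha}\leq\beta^2/5\qquad\text{for all }z\in A_3.
\end{equation}

Let $k=\lfloor6/\alpha\rfloor$, so that $k>5/\beta$. Since $N\geq e^{8/\alpha}$, we also have $3^k\leq N/2$ and $k\leq R$. For $0\leq j\leq k$ we construct a measure $w_j$, proportional to the product of $\nu$ and $j$ Riesz factors, such that
\[w_j(A_3)\geq3\beta/4+j\beta^2/20.\]
Any measure of this form satisfies $w_j\leq3^j\nu\leq N\nu/2$. As $RM+j\leq2RM$, it is also $(\Gamma_j,2RM)$-smooth, where $\Gamma_j$ consists of $\Gamma$ and the characters of the $j$ factors.

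Start with $w_0=\nu$. Given $w_j$ with $j<k$, our supposition allows us to apply Lemma~\ref{pos} with $\Gamma'=\Gamma_j$, which gives $\langle F,w_j\rangle\geq2\beta^2/5$. By \eqref{small}, Lemma~\ref{step} applies with $C=A_3$ and $\eta=\beta/5$. It provides $w_{j+1}$ with
\[w_{j+1}(A_3)-w_j(A_3)\geq\frac{\beta}{15}\cdot\frac{3\beta}{4}=\frac{\beta^2}{20}.\]
This completes the construction. Now $w_k(A_3)>\beta$, so $v=w_k$ contradicts our supposition.
\end{proof}

It remains to relate this to \eqref{main}. Suppose that the equation is taken over a field and that $A$ is a solution-free subset of that field. Define
\begin{equation}\label{sets}
(m_1,m_2,m_3)=(c_2c_3,\,c_1c_3,\,-c_1c_2),\qquad A_i(x)=\{y:x+m_iy\in A\}.
\end{equation}

\begin{lemma}\label{unique}
For every $x$, each element of $A_3(x)$ equals $y_1+y_2$ for at most one pair $(y_1,y_2)\in A_1(x)\times A_2(x)$.
\end{lemma}
\begin{proof}
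If $y_i\in A_i(x)$ and $y_1+y_2=y_3$, then $\sum_ic_i(x+m_iy_i)=c_1c_2c_3(y_1+y_2-y_3)=0$. Since $A$ is solution-free, $m_1y_1=m_2y_2=m_3y_3$. Thus $y_3$ determines $y_1$ and $y_2$.
\end{proof}

\section{Polynomial rings}
We first carry out the iteration in $\bbf_q[t]$, where subgroups are available. This section is not needed for the integers.

Let $\ell=\max_i\deg c_i$ and $\bbk=\bbf_q[t]/(P)$, where $P$ is irreducible of degree $n+\ell$. The $c_i$ are non-zero in the field $\bbk$, and the set $A$ of Theorem~\ref{thmpoly} remains solution-free there. For a set $\Lambda$ of additive characters of $\bbk$ and an integer $s\geq1$, let
\[V(\Lambda,s)=\{x\in\bbk:\gamma(ax)=1\text{ for all }\gamma\in\Lambda\text{ and }a\in\bbf_q[t]\text{ with }\deg a<s\}.\]
This subgroup has index at most $q^{s\abs{\Lambda}}$, because each map $a\mapsto\gamma(ax)$ is a character of a group of order $q^s$. Any non-zero dilate of it has the form $V(\Lambda',s)$ with $\abs{\Lambda'}=\abs{\Lambda}$.

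\begin{theorem}\label{polyinc}
Suppose that a solution-free $A\subset\bbk$ has density at least $\alpha>0$ on a coset of $V(\Lambda,s)$. Then either $\abs{V(\Lambda,s+2\ell)}<e^{8/\alpha}$, or $A$ has density at least $1.05\alpha$ on a coset of some $V(\Lambda',s+2\ell)$ with $\abs{\Lambda'}\leq\abs{\Lambda}+6/\alpha$.
\end{theorem}
\begin{proof}
Let $G=V(\Lambda,s+2\ell)$ and suppose that $\abs{G}\geq e^{8/\alpha}$. Since $m_iG\subset V(\Lambda,s)$, averaging over the given coset yields an $x$ for which the densities in $G$ of the three sets $A_i(x)\cap G$ sum to at least $3\alpha$. By Lemma~\ref{unique} we may apply Theorem~\ref{inc} to these sets, with $\Gamma=\emptyset$ and $M=1$, to obtain $\Gamma'$, $v$ and $i$.

Extend each character in $\Gamma'$ to $\bbk$. By smoothness, $v$ is constant on the cosets in $G$ of $V'=V(\Lambda\cup\Gamma',s+2\ell)$. Hence $A_i(x)$ has density at least $1.05\alpha$ on one of them, and $A$ has the same density on a coset of $m_iV'$.
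\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
Let $\alpha=\abs{A}/q^{n+\ell}$, which we may assume is positive. Iterate Theorem~\ref{polyinc} from $V(\emptyset,1)=\bbk$, using the density $1.05^j\alpha$ after $j$ steps. The first alternative must occur after $O(\log(2/\alpha))$ steps. At that point $s\ll_\ell\log(2/\alpha)$ and $\abs{\Lambda}\leq6\alpha^{-1}\sum_{j\geq0}1.05^{-j}=126/\alpha$. Since $q^{n+\ell}<q^{(s+2\ell)\abs{\Lambda}}e^{8/\alpha}$, we get $n\ll_\ell\alpha^{-1}\log(2/\alpha)$, and so $\alpha\ll_\ell(\log n)/n$.
\end{proof}

\section{Integers}
Now let the $c_i$ be integers, define $m_i$ by \eqref{sets}, and put $m=\max_i\abs{m_i}$. We take $G=\bbz/N\bbz$ for a prime $N>m$, so that the $c_i$ and $m_i$ are invertible.

\begin{theorem}\label{intinc}
Let $A\subset G$ be solution-free, and suppose that $u(A)\geq\alpha>0$ for some $(\Gamma,M)$-smooth measure $u$, where $M\geq1$. Then either
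\begin{equation}\label{stop}
N<e^{8/\alpha}(8mRM)^{\abs{\Gamma}},
\end{equation}
or $u'(A)\geq1.05\alpha$ for some $(\Gamma',3mR^3M)$-smooth measure $u'$ with $\abs{\Gamma'}\leq\abs{\Gamma}+6/\alpha$.
\end{theorem}
\begin{proof}
Let $M'=mRM$, $\mu=\mu_{\Gamma,M'}$ and $\nu=\mu_{\Gamma,RM'}$. For each $a\in G$ and each $i$, the function $y\mapsto u(a+m_iy)$ is $(\Gamma,mM)$-smooth, and hence also $(\Gamma,M')$-smooth. For $\lambda\in\{\mu,\nu\}$, Lemma~\ref{avg} evaluated at $0$ therefore gives $\sum_y\lambda(y)u(a-m_iy)\geq0.99u(a)$. Summing over $a\in A$, we obtain
\[\sum_xu(x)\lambda(A_i(x))=\sum_{a\in A}\sum_y\lambda(y)u(a-m_iy)\geq0.99\alpha.\]
Hence there is an $x$ such that
\[\mu(A_1(x))+\mu(A_2(x))+\nu(A_3(x))\geq2.97\alpha.\]

Suppose that \eqref{stop} fails. By Lemma~\ref{unique}, Theorem~\ref{inc} applies to these three sets with $M'$ in place of $M$. It gives an index $i$ and a $(\Lambda,3mR^3M)$-smooth measure $v$, where $\abs{\Lambda}\leq\abs{\Gamma}+6/\alpha$, such that $v(A_i(x))>1.05\alpha$. Define $u'$ by $u'(x+m_iy)=v(y)$. Then $u'(A)=v(A_i(x))$. Moreover $u'$ is $(\Gamma',3mR^3M)$-smooth for $\Gamma'=\{\gamma^b:\gamma\in\Lambda\}$, where $b$ is an inverse of $m_i$ modulo $N$.
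\end{proof}

Iterating this gives the bound in a cyclic group.

\begin{theorem}\label{cyclic}
If $N>\max(m,2)$ is prime and $A\subset\bbz/N\bbz$ is solution-free, then its density $\alpha$ satisfies $\alpha\ll_{\mathbf{c}}(\log\log N)^2/\log N$.
\end{theorem}
\begin{proof}
We may assume that $\alpha\geq1/\log N$. Start with the uniform measure, which is $(\emptyset,1)$-smooth, and apply Theorem~\ref{intinc} repeatedly. After $j$ steps we have a $(\Gamma_j,M_j)$-smooth measure $u_j$ with
\[u_j(A)\geq1.05^j\alpha,\qquad\abs{\Gamma_j}\leq\frac{6}{\alpha}\sum_{0\leq i<j}1.05^{-i}\leq\frac{126}{\alpha},\qquad M_j=(3mR^3)^j.\]
Since $u_j(A)\leq1$, the alternative \eqref{stop} must occur for some $j\ll\log(2/\alpha)\ll\log\log N$. Taking logarithms and recalling that $R=300\log N$, we conclude that
\[\log N<\frac{8}{\alpha}+\frac{126}{\alpha}\log\brac{8mR(3mR^3)^j}\ll_{\mathbf{c}}\frac{(\log\log N)^2}{\alpha}.\qedhere\]
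\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmint} and \ref{first}]
Let $A\subset\{1,\ldots,N\}$ be solution-free. By Bertrand's postulate there is a prime $N'$ with $3mN<N'\leq6mN$. For $x_1,x_2,x_3\in A$ we have $\abs{c_1x_1+c_2x_2+c_3x_3}\leq3mN<N'$, so $A$ remains solution-free in $\bbz/N'\bbz$. Theorem~\ref{cyclic} now gives Theorem~\ref{thmint}, and the choice $\mathbf{c}=(1,1,-2)$ gives Theorem~\ref{first}.
\end{proof}

\end{document}
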